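\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,bbm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{examples}[definition]{Examples}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Almost Transitive Norms and Symmetric Bases]{Almost Transitive Norms on Non-Hilbert Spaces with a Symmetric Basis}
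\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	We construct Banach spaces which have a symmetric basis, whose isometry group has dense orbits in the unit sphere, and which are not isomorphic to a Hilbert space. This answers a question from the survey of Cabello S\'anchez, Ferenczi and Randrianantoanina on Mazur's rotation problem. Such examples exist inside $L^p$ for every $1<p<2$, and they can be chosen to contain a complemented copy of every subspace of $L^p$ with an unconditional basis. The symmetry constant of the basis can be made arbitrarily close to $1$, although it can never be equal to $1$.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A Banach space $X$ is called \emph{almost transitive} if its group of isometries has a dense orbit in the unit sphere (in which case every orbit is dense). The notion arises from Mazur's rotation problem, and one would like to know which spaces can be given an equivalent norm with this property. Among function spaces there are familiar examples, above all $L^p[0,1]$ for $1\le p<\infty$. Sequence spaces behave quite differently: Dilworth and Randrianantoanina \cite{DR} proved that $l^p$ has no equivalent almost transitive norm if $1<p<\infty$ and $p\neq2$. This leads to the following question \cite[Problem~5.12]{CFR}: does any symmetric space which is not isomorphic to $l^2$ admit an almost transitive renorming? We take the term \emph{symmetric space} in the strict sense of a Banach space with a symmetric Schauder basis.

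In this article we show that the answer is yes. Our results hold over both the real and the complex field, and the main ones can be summarised in two theorems.

\begin{theorem}\label{thm_intro_1}
	Let $1<p<2$. Then $L^p[0,1]$ has a closed subspace $W_p$ which is almost transitive and has a symmetric basis. Every subspace of $L^p[0,1]$ with an unconditional basis is isomorphic to a complemented subspace of $W_p$. In particular, $W_p$ is not isomorphic to a Hilbert space.
\end{theorem}

This is part of Theorem~\ref{thm_main} below. The restriction to $p<2$ is necessary (Corollary~\ref{cor_which_p}), but examples of type $2$ can be obtained by duality (Corollary~\ref{cor_duals}).

An almost transitive space with a $1$-symmetric basis is known to be a Hilbert space; see Proposition~\ref{prop_reflection}. Our second theorem says that this rigidity is lost, even up to isomorphism, as soon as the constant is allowed to exceed $1$.

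\begin{theorem}\label{thm_intro_2}
	For every $\varepsilon>0$ there is a uniformly convex, almost transitive Banach space which has a $(1+\varepsilon)$-symmetric basis and is not isomorphic to a Hilbert space.
\end{theorem}

The spaces $W_p$ with $p$ close to $2$ have these properties; this is again contained in Theorem~\ref{thm_main}.

Earlier work on almost transitive renormings has mostly produced obstructions. Ferenczi and Rosendal \cite{FR} found the first super-reflexive space without such a renorming. The theorem of \cite{DR} quoted above covers all infinite dimensional subspaces of quotients of $l^p$, and Wu \cite{Wu} recently showed that an asymptotically Hilbertian space has such a renorming only if it is isomorphic to a Hilbert space. In the positive direction, Lusky \cite{Lusky} proved that every separable Banach space is $1$-complemented in a separable almost transitive space, and Lindenstrauss \cite{Lin} proved that every space with an unconditional basis is complemented in a space with a symmetric basis. These two theorems cannot simply be combined, because neither of them preserves the property supplied by the other. We will perform enlargements of both kinds inside a single class of spaces which has a complementably universal member. The decomposition method of Pe{\l}czy\'nski \cite{Pel} then shows that the two enlargements of this member are isomorphic.

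Several of the ingredients are classical. The universal space goes back to Schechtman \cite{Sch}. The symmetrisation is a probabilistic version of the constructions of Lindenstrauss \cite{Lin} and Davis \cite{Davis}, and we claim no novelty for it; see \cite{RS} for related results on symmetric subspaces of $L^1$. The almost transitive enlargement is an infinite tensor product in which every factor is repeated infinitely often, so that one more factor can be absorbed. This device is borrowed from the theory of infinite tensor products of von Neumann algebras \cite{AW}. The main point is that the product can be formed in such a way that it is almost transitive and at the same time stays within the given class, up to complementation.

The article is organised as follows. Section~\ref{sec_square} introduces the class of square function spaces, its universal member and the symmetrisation. In Section~\ref{sec_products} we form infinite products of such spaces, prove that they are almost transitive, and return to the class by means of a martingale inequality. In Section~\ref{sec_main} we put the pieces together; an ultraproduct argument shows that the resulting constants tend to $1$ as $p\to2$. We do not claim that our spaces are transitive, so Mazur's problem itself is not affected.

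We use the following notation. The scalar field is $\bbF\in\{\bbR,\bbC\}$, and $\bbN=\{1,2,\dots\}$. The exponent $p$ always lies in $(1,\infty)$, its conjugate is $p'$, and $L^p:=L^p([0,1];\bbF)$. Isometries are linear and surjective. A basis $(e_n)$ is \emph{$K$-symmetric} if
\[
	\Big\|\sum_n\theta_na_ne_{\pi(n)}\Big\|\le K\Big\|\sum_na_ne_n\Big\|
\]
for all finitely supported scalar sequences $(a_n)$, all permutations $\pi$ of $\bbN$ and all scalars $\theta_n$ of modulus one. It is \emph{symmetric} if this holds for some $K$.

For Banach spaces $X,Y$ and $C\ge1$ we write $X\sim_CY$ if there is an isomorphism $T:X\to Y$ with $\|T\|\|T^{-1}\|\le C$. We write $X\prec_CY$ if there are bounded operators $A:X\to Y$ and $B:Y\to X$ such that $BA=\id_X$ and $\|A\|\|B\|\le C$. In this case $AB$ is a projection of norm at most $C$ onto $AX$, and $X\sim_CAX$. For both relations the constants multiply under composition. By $l^p(X)$ we mean the $l^p$-sum of a sequence of copies of $X$.

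Finally, recall that if $\Omega$ is a probability space and $H$ is a separable Hilbert space, then every separable subspace of $L^p(\Omega;H)$ embeds isometrically into $L^p$. To see this, replace an orthonormal basis of $H$ by independent $\bbF$-valued Gaussian variables of $L^p$-norm one.

\section{Square function spaces}\label{sec_square}

\subsection{The universal square function space}

All our constructions start from the following objects.

\begin{definition}
	A \emph{system} is a family $u=(u_j)_{j\in J}$ of non-zero, non-negative functions in $L^p(\Omega,\mu)$, where $J$ is a non-empty, finite or countable set and $(\Omega,\mu)$ is a probability space. The \emph{square function space} $\Lambda(u)$ consists of all $a\in\bbF^J$ for which
	\[
		\|a\|_u:=\Big\|\Big(\sum_{j\in J}|a_j|^2u_j^2\Big)^{1/2}\Big\|_p<\infty .
	\]
\end{definition}

The map $a\mapsto(a_ju_j)_j$ identifies $\Lambda(u)$ with a closed subspace of $L^p(\Omega;l^2(J))$. Thus $\Lambda(u)$ is a Banach space, and by dominated convergence the unit vectors form a $1$-unconditional basis of it. In particular it is separable and embeds isometrically into $L^p$. The norm depends only on the joint distribution of the $u_j$, so we may assume $\Omega=[0,1]$ whenever this is convenient. Multiplying the $u_j$ by positive constants does not change the isometry class of $\Lambda(u)$.

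\begin{examples}\label{ex_square}
	(a) If the $u_j$ are disjointly supported, then $\Lambda(u)$ is isometric to $l^p(J)$. If they are constant, then it is isometric to $l^2(J)$.

	(b) If $(x_j)$ is an unconditional basic sequence in $L^p$, then its closed linear span is isomorphic to $\Lambda((|x_j|)_j)$ by Khintchine's inequality.

	(c) For every system $u$, the space $l^p(\Lambda(u))$ is isometric to a square function space. Indeed, give the point $n\in\bbN$ the mass $2^{-n}$ and use the functions $2^{n/p}\one_{\{n\}}\otimes u_j$ on $\bbN\times\Omega$.
\end{examples}

Square function spaces are stable under small perturbations of the system.

\begin{lemma}\label{lem_perturbation}
	Let $u$ and $v$ be systems with the same index set and on the same probability space. Suppose that $\|u_j\|_p=1$ for all $j$ and that $\sum_j\|u_j-v_j\|_p\le\eta<1$. Then
	\[
		(1-\eta)\|a\|_u\le\|a\|_v\le(1+\eta)\|a\|_u
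	\]
	for all finitely supported $a$.
	\begin{proof}
		We have $|a_j|\le\|a\|_u$ for all $j$. The triangle inequality in $L^p(\Omega;l^2(J))$ therefore gives $\big|\|a\|_u-\|a\|_v\big|\le\sum_j|a_j|\,\|u_j-v_j\|_p\le\eta\|a\|_u$.
	\end{proof}
\end{lemma}

Following the idea of \cite{Sch}, we fix a sequence $w=(w_m)_{m\in\bbN}$ which is dense in the set of non-negative unit vectors of $L^p$, and we put
\[
	U_p:=\Lambda(w).
\]

\begin{proposition}\label{prop_universal}
	We have $\Lambda(u)\prec_CU_p$ for every system $u$ and every $C>1$.
	\begin{proof}
		We may assume that $\Omega=[0,1]$ and $\|u_j\|_p=1$. Choose $\eta\in(0,1)$ with $(1+\eta)/(1-\eta)\le C$. The set of non-negative unit vectors has no isolated points, so there are pairwise distinct indices $m(j)$ with $\sum_j\|u_j-w_{m(j)}\|_p\le\eta$. By Lemma~\ref{lem_perturbation}, $\Lambda(u)$ is $C$-isomorphic to the closed span of the corresponding unit vectors of $U_p$. This span is the range of a contractive coordinate projection.
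	\end{proof}
\end{proposition}

\subsection{Symmetric square function spaces}

For $p<2$ the class of square function spaces is rich enough to allow symmetrisation. The reason is that a function which is supported on a set of small measure has an $L^p$-norm much smaller than its $L^2$-norm.

\begin{theorem}\label{thm_symmetrisation}
	Let $1<p<2$, let $u=(u_m)_{m\in\bbN}$ be a system and let $C>1$. Then there is a system $f=(f_i)_{i\in\bbN}$ such that the unit vector basis of $\Lambda(f)$ is $1$-symmetric and $\Lambda(u)\prec_C\Lambda(f)$.
	\begin{proof}
		(a) We may assume that $\|u_m\|_p=1$ for all $m$. Choose $\eta\in(0,1)$ with $(1+\eta)/(1-\eta)\le C$, and set $\eta_k:=2^{-k}\eta/3$ and $\gamma:=1/p-1/2>0$. Let $n_0:=1$. For $k=1,2,\dots$ we choose first $c_k\ge1$, then $\varepsilon_k\in(0,1)$ and then an integer $n_k\ge n_{k-1}$ such that
		\begin{equation}\label{eq_parameters}
			\sum_{m<k}\frac{c_m}{c_k}\le\eta_k,\qquad c_k(n_{k-1}\varepsilon_k)^\gamma\le\eta_k,\qquad(n_k\varepsilon_k)^{-1/2}\le\eta_k .
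		\end{equation}

		(b) After enlarging the probability space, we can find independent $\{0,1\}$-valued random variables $\delta_{m,i}$ ($m,i\in\bbN$) which are independent of $u$ and satisfy $\bbP(\delta_{m,i}=1)=\varepsilon_m$. Define
		\[
			f_i:=\Big(\sum_mc_m^2u_m^2\,\frac{\delta_{m,i}}{\varepsilon_m}\Big)^{1/2}.
		\]
		These functions are non-zero, and $\|f_i\|_p\le\sum_mc_m\varepsilon_m^\gamma\le\sum_m\eta_m<\infty$. Their joint distribution is invariant under permutations of the index $i$. Hence the unit vector basis of $\Lambda(f)$ is $1$-symmetric.

		(c) Let $A_1,A_2,\dots$ be disjoint subsets of $\bbN$ with $|A_k|=n_k$. Put
		\[
			b_k:=c_k^{-1}n_k^{-1/2}\one_{A_k}\in\Lambda(f),\qquad g_k:=c_k^{-1}\Big(\frac1{n_k}\sum_{i\in A_k}f_i^2\Big)^{1/2}.
		\]
		Then $\|\sum_ka_kb_k\|_f=\|a\|_g$ for finitely supported $a$, so the closed span $Y$ of the $b_k$ is isometric to $\Lambda(g)$. To compare $g$ with $u$, write
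		\[
			g_k=\Big(\sum_m\frac{c_m^2}{c_k^2}\,u_m^2Z_{m,k}^2\Big)^{1/2},\quad\text{where}\quad Z_{m,k}:=\Big(\frac1{n_k\varepsilon_m}\sum_{i\in A_k}\delta_{m,i}\Big)^{1/2}.
		\]
		We have $\bbE Z_{m,k}^2=1$ and $\bbP(Z_{m,k}\neq0)\le n_k\varepsilon_m$. Thus H\"older's inequality yields
		\[
			\|Z_{m,k}\|_p\le\min\{1,(n_k\varepsilon_m)^\gamma\}.
		\]
		Moreover $|Z_{k,k}-1|\le|Z_{k,k}^2-1|$, and the variance of $Z_{k,k}^2$ is at most $(n_k\varepsilon_k)^{-1}$. Hence $\|Z_{k,k}-1\|_p\le\eta_k$. By the triangle inequality in $l^2$,
		\[
			|g_k-u_k|\le u_k|Z_{k,k}-1|+\sum_{m\neq k}\frac{c_m}{c_k}\,u_mZ_{m,k}.
		\]
		We take $L^p$-norms and use independence, \eqref{eq_parameters}, and the inequality $n_k\le n_{m-1}$ for $m>k$. This gives
		\[
			\|g_k-u_k\|_p\le\eta_k+\sum_{m<k}\frac{c_m}{c_k}+\sum_{m>k}c_m(n_{m-1}\varepsilon_m)^\gamma\le2\eta_k+\sum_{m>k}\eta_m=2^{-k}\eta .
		\]
		Lemma~\ref{lem_perturbation} now shows that $\Lambda(u)\sim_CY$.

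		(d) Consider the map $a\mapsto\sum_k\big(n_k^{-1}\sum_{i\in A_k}a_i\big)\one_{A_k}$. For finitely supported $a$, its value is obtained by averaging finitely many permutations of $a$ and then deleting some coordinates. It therefore extends to a contractive projection from $\Lambda(f)$ onto $Y$. This completes the proof.
	\end{proof}
\end{theorem}

\section{Infinite products of square function spaces}\label{sec_products}

\subsection{Almost transitive products}

We regard the elements of $\Lambda(u)$ as functions on the index set $J$. A system $u$ is called \emph{normalised} if the constant function $\one$ satisfies $\|\one\|_u=1$. Two operations produce new normalised systems.

First, let $u$ be any system and let $x\in\Lambda(u)$ be a unit vector with $x_j\neq0$ for all $j$. We call such a vector \emph{admissible}, and we define the normalised system
\[
	u^x:=(|x_j|u_j)_{j\in J}.
\]
The admissible vectors are dense in the unit sphere of $\Lambda(u)$, and the map $a\mapsto(a_j/x_j)_j$ is an isometry from $\Lambda(u)$ onto $\Lambda(u^x)$ which sends $x$ to $\one$.

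Second, let $u=(u_j)_{j\in J}$ and $v=(v_k)_{k\in K}$ be normalised systems. Their \emph{product} is the system $u\times v:=(u_j\otimes v_k)_{(j,k)\in J\times K}$ on the product of the two probability spaces. By Fubini's theorem,
\[
	\|a\otimes b\|_{u\times v}=\|a\|_u\|b\|_v .
\]
So $u\times v$ is normalised, and $a\mapsto a\otimes\one$ embeds $\Lambda(u)$ isometrically into $\Lambda(u\times v)$. Up to the obvious relabelling, the product is commutative and associative.

\begin{definition}
	Let $(u_{[i]})_{i\in I}$ be a countably infinite family of normalised systems. For a non-empty finite set $F\subset I$, let $u_{[F]}$ be the product of the $u_{[i]}$ with $i\in F$. If $F\subset F'$, we identify $\Lambda(u_{[F]})$ with a subspace of $\Lambda(u_{[F']})$ via $a\mapsto a\otimes\one$. The completion of the union of all $\Lambda(u_{[F]})$ is called the \emph{infinite product} of the family.
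\end{definition}

An infinite product is separable and contains the distinguished unit vector $\one$. Permuting the family, or merging finitely many of its members into their product, changes the infinite product only by an isometry which maps $\one$ to $\one$.

\begin{definition}
	A non-empty, at most countable set $\calS$ of normalised systems is called \emph{saturated} if it has the following properties:
	\begin{itemize}
		\item[(a)] If $u,v\in\calS$, then $u\times v\in\calS$.
		\item[(b)] For each $u\in\calS$, the admissible vectors $x$ with $u^x\in\calS$ are dense in the unit sphere of $\Lambda(u)$.
	\end{itemize}
\end{definition}

Every normalised system belongs to a saturated set. Indeed, given countably many systems, adjoin all products of two of them and, for each of them, the systems $u^x$ for a countable dense set of admissible vectors $x$. Repeat this step countably many times and take the union.

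\begin{theorem}\label{thm_almost_transitive}
	Let $\calS$ be saturated, and let $(u_{[i]})_{i\in I}$ be a countable family of members of $\calS$ in which each member of $\calS$ occurs infinitely often. Then its infinite product $W$ is almost transitive.
	\begin{proof}
		Let $F\subset I$ be finite and non-empty. After fixing an order of the factors, we have $u:=u_{[F]}\in\calS$. Let $x\in\Lambda(u)$ be an admissible vector with $u^x\in\calS$. As $F$ and $x$ vary, the vectors $x$ form a dense subset of the unit sphere of $W$. It therefore suffices to find an isometry of $W$ which maps $x$ to $\one$.

		Let $\widetilde W$ be the infinite product of the family which consists of $u^x$ and all $u_{[i]}$ with $i\in I\setminus F$. For every normalised system $v=(v_k)$ and every function $a=(a_{j,k})$ we have
		\[
			\big\|(a_{j,k}/x_j)_{j,k}\big\|_{u^x\times v}=\|a\|_{u\times v},
		\]
		because the two square functions coincide. We apply this to $v=u_{[G]}$ for the finite sets $G\subset I\setminus F$. The resulting isometries are compatible with the inclusions, so division by $x$ extends to an isometry from $W$ onto $\widetilde W$. It sends $x$ to $\one$.

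		The family defining $\widetilde W$ arises from the original one by removing finitely many terms and adding one member of $\calS$. Thus it again consists of members of $\calS$, each occurring countably infinitely often, and so it is a permutation of the original family. Hence there is an isometry from $\widetilde W$ onto $W$ which maps $\one$ to $\one$. The composition of the two isometries is the required map.
	\end{proof}
\end{theorem}

\begin{example}
	Start from a normalised system of at least two disjointly supported functions. Both operations above preserve disjointness, and the infinite product is the $L^p$-space of a non-atomic product measure on the product of the index sets. In this case Theorem~\ref{thm_almost_transitive} recovers the almost transitivity of $L^p$. If we start from constant functions instead, we obtain a Hilbert space.
\end{example}

\subsection{The martingale decomposition of an infinite product}

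The construction above does not come with a basis. Nevertheless, an infinite product is always complemented in a square function space. Let
\[
	\beta_p:=\max\{p,p'\}-1 .
\]
Note that $\beta_p=\beta_{p'}$ and that $\beta_p\to1$ as $p\to2$.

\begin{theorem}\label{thm_martingale}
	Let $W$ be the infinite product of a sequence $(u_{[n]})_{n\in\bbN}$ of normalised systems. Then $W$ embeds isometrically into $L^p$, and there is a system $v$ such that
	\[
		\Lambda(u_{[1]})\prec_1W\prec_{\beta_p^2}\Lambda(v).
	\]
\end{theorem}

The proof relies on Burkholder's inequality for differentially subordinate martingales \cite{Bur}, which we now recall.

\begin{proposition}\label{prop_burkholder}
	Let $1<r<\infty$. Let $(f_i)_{i=1}^N$ and $(g_i)_{i=1}^N$ be $L^r$-martingales with respect to the same filtration, with values in a real or complex Hilbert space, and put $f_0=g_0=0$. If $\|g_i-g_{i-1}\|\le\|f_i-f_{i-1}\|$ almost surely for $i=1,\dots,N$, then $\|g_N\|_r\le\beta_r\|f_N\|_r$.
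\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_martingale}]
	(a) We first represent $W$ as a space of functions. Write $u_{[n]}=(u_{n,j})_{j\in J_n}$, with underlying probability space $(\Omega_n,\mu_n)$, and let $s_n:=(\sum_ju_{n,j}^2)^{1/2}$. Since $\|s_n\|_p=1$, the measure $s_n^p\mu_n$ is a probability measure on $\{s_n>0\}$. Replacing $\mu_n$ by this measure and $u_{n,j}$ by $u_{n,j}/s_n$ does not change the norm of any finite product. So we may assume that $\sum_ju_{n,j}^2=1$ everywhere on $\Omega_n$.

	For $\omega\in\Omega_n$, cut $[0,1)$ into consecutive intervals of lengths $u_{n,j}(\omega)^2$, using a fixed enumeration of $J_n$. Let $\pi_n(\omega,t)\in J_n$ be the index of the interval which contains $t$. The map $\pi_n$ is measurable. Set $\Omega:=\prod_n\Omega_n$ and $H:=L^2([0,1)^\bbN)$, and let $W_n:=\Lambda(u_{[1]}\times\dots\times u_{[n]})$. To $a\in W_n$ we assign the function
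	\[
		\tilde a(\omega,t):=a\big(\pi_1(\omega_1,t_1),\dots,\pi_n(\omega_n,t_n)\big).
	\]
	It satisfies
	\[
		\|\tilde a(\omega,\cdot)\|_H^2=\sum_{j\in J_1\times\dots\times J_n}|a_j|^2\,u_{1,j_1}(\omega_1)^2\cdots u_{n,j_n}(\omega_n)^2 .
	\]
	Hence $a\mapsto\tilde a$ extends to an isometric embedding of $W$ into $L^p(\Omega;H)$, and we identify $W$ with its image. In particular, $W$ embeds isometrically into $L^p$.

	(b) Let $1<r<\infty$. On $L^r(\Omega;H)$, let $P_n$ be the conditional expectation given $\omega_1,\dots,\omega_n$. Let $Q_n$ be the orthogonal projection in $H$ onto the functions of $t_1,\dots,t_n$; it acts pointwise on $L^r(\Omega;H)$. Put $P_0=Q_0=0$. All these operators are contractive projections, and they commute. Define
	\[
		E_n:=P_nQ_n,\qquad d_n:=E_n-E_{n-1}.
	\]
	For $m>n$, the operator $E_n$ maps the unit vector of $W_m$ with index $(j_1,\dots,j_m)$ to a multiple of the unit vector of $W_n$ with index $(j_1,\dots,j_n)$. Also, $E_n$ is the identity on $W_n$. Thus $E_n$ restricts to a contractive projection from $W$ onto $W_n$. For $n=1$ this shows that $\Lambda(u_{[1]})\prec_1W$.

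	(c) Fix $N\in\bbN$, and let $H^N$ carry the Hilbert sum norm. We claim that the operator
	\[
		S_N:L^r(\Omega;H)\to L^r(\Omega;H^N),\qquad S_Nf:=(d_nf)_{n=1}^N,
	\]
	has norm at most $\beta_r$. Let $\Delta_i:=P_i-P_{i-1}$ for $1\le i\le N$. Since $\Delta_iP_n$ equals $\Delta_i$ for $n\ge i$ and vanishes for $n<i$, we have
	\[
		\Delta_id_n=\begin{cases}0&\text{if }n<i,\\ Q_i\Delta_i&\text{if }n=i,\\ (Q_n-Q_{n-1})\Delta_i&\text{if }n>i.\end{cases}
	\]
	The projections $Q_i,\,Q_{i+1}-Q_i,\dots,\,Q_N-Q_{N-1}$ are mutually orthogonal and their sum is $Q_N$. Therefore, almost everywhere on $\Omega$,
	\[
		\|\Delta_iS_Nf\|_{H^N}=\|Q_N\Delta_if\|_H\le\|\Delta_if\|_H .
	\]
	We regard $H$ as a subspace of $H^N$ and apply Proposition~\ref{prop_burkholder} to the martingales $(P_if)_i$ and $(P_iS_Nf)_i$. Since $P_NS_Nf=S_Nf$, we obtain $\|S_Nf\|_r\le\beta_r\|P_Nf\|_r\le\beta_r\|f\|_r$, as claimed.

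	The operators $d_n$ are self-adjoint for the natural duality between $L^p(\Omega;H)$ and $L^{p'}(\Omega;H)$. Applying the claim with $r=p'$ and passing to the adjoint, we get
	\begin{equation}\label{eq_adjoint}
		\Big\|\sum_{n=1}^Nd_ng_n\Big\|_{L^p(\Omega;H)}\le\beta_p\,\big\|(g_n)_{n=1}^N\big\|_{L^p(\Omega;H^N)}
	\end{equation}
	for all $g_1,\dots,g_N\in L^p(\Omega;H)$.

	(d) Let $V$ be the closure in $L^p(\Omega;l^2(H))$ of the finitely supported sequences $(g_n)$ with $g_n\in W_n$ for all $n$. By the formula for $\|\tilde a(\omega,\cdot)\|_H$ in (a), $V$ is isometric to $\Lambda(v)$, where $v$ is the system on $\Omega$ which consists of the functions
	\[
		\omega\mapsto u_{1,j_1}(\omega_1)\cdots u_{n,j_n}(\omega_n)\qquad(n\in\bbN,\ j\in J_1\times\dots\times J_n).
	\]
	If $f\in W_N$, then $d_nf\in W_n$ for all $n$ by (b), and $d_nf=0$ for $n>N$. By (c), the map $f\mapsto(d_nf)_n$ thus extends to an operator $S:W\to V$ with $\|S\|\le\beta_p$. By \eqref{eq_adjoint} and (b), the map $(g_n)\mapsto\sum_nd_ng_n$ extends to an operator $R:V\to W$ with $\|R\|\le\beta_p$. Each $d_n$ is a projection, so $RSf=E_Nf=f$ for $f\in W_N$. Hence $RS=\id_W$, and $W\prec_{\beta_p^2}\Lambda(v)$.
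\end{proof}

\section{Almost transitive spaces with a symmetric basis}\label{sec_main}

\subsection{The decomposition method near Hilbert space}

For Theorem~\ref{thm_intro_1} the usual decomposition method would be enough. For Theorem~\ref{thm_intro_2} we need to know that it costs almost nothing if $p$ is close to $2$ and the projections involved are almost contractive.

\begin{lemma}\label{lem_decomposition}
	There is a function $\kappa:(1,\infty)\times[1,\infty)\to[1,\infty)$ with the following properties:
	\begin{itemize}
		\item[(i)] Let $X$ and $Z$ be isometric to closed subspaces of $L^p$, and suppose that $Z$ is isometric to $l^p(Z)$. If $X\prec_CZ$ and $Z\prec_CX$, then $X\sim_{\kappa(p,C)}Z$.
		\item[(ii)] We have $\kappa(p,C)\to1$ as $(p,C)\to(2,1)$.
	\end{itemize}
	\begin{proof}
		(a) Let $K(p,C)$ be the smallest $K\ge1$ such that
		\[
			K^{-1}\|y\|\le\big(\|Py\|^p+\|y-Py\|^p\big)^{1/p}\le K\|y\|
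		\]
		whenever $Y$ is a closed subspace of $L^p$, $P$ is a projection on $Y$ with $\|P\|\le C$, and $y\in Y$. Clearly $K(p,C)\le2C+1$. We show that $K(p,C)\to1$ as $(p,C)\to(2,1)$.

		Otherwise there are $p_n\to2$, closed subspaces $Y_n\subset L^{p_n}$, projections $P_n$ on $Y_n$ with $\limsup_n\|P_n\|\le1$, and unit vectors $y_n\in Y_n$ such that the numbers
		\[
			\big(\|P_ny_n\|^{p_n}+\|y_n-P_ny_n\|^{p_n}\big)^{1/p_n}
		\]
		stay away from $1$. Let $Y$ be the ultraproduct of the $Y_n$ along a free ultrafilter on $\bbN$. By Clarkson's theorem \cite{Cla}, all $f,g\in L^p$ satisfy
		\[
			\|f+g\|^2+\|f-g\|^2\le2^{|2/p-1|}\cdot2\big(\|f\|^2+\|g\|^2\big).
		\]
		So in $Y$ this inequality holds without the first factor on the right. Applying it also to $f+g$ and $f-g$, we see that $Y$ satisfies the parallelogram law and is thus a Hilbert space. The $P_n$ induce a contractive projection $P$ on $Y$, which must be orthogonal. Hence the unit vector $y$ represented by $(y_n)$ satisfies $\|Py\|^2+\|y-Py\|^2=1$. This is a contradiction.

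		(b) Put $M:=C\,K(p,C)^2$ and $\kappa(p,C):=M^4$. Then (ii) follows from (a). Let $X$ and $Z$ be as in (i), and let all direct sums be $l^p$-sums. By the definition of $K(p,C)$, there are Banach spaces $A$ and $B$ with $Z\sim_MX\oplus A$ and $X\sim_MZ\oplus B$. Writing $\cong$ for isometry, we obtain
		\begin{gather*}
			Z\cong l^p(Z)\sim_Ml^p(X\oplus A)\cong X\oplus l^p(X\oplus A)\sim_MX\oplus l^p(Z)\cong X\oplus Z,\\
			X\sim_MZ\oplus B\cong Z\oplus(Z\oplus B)\sim_MZ\oplus X .
		\end{gather*}
		Thus $X\sim_{M^4}Z$.
	\end{proof}
\end{lemma}

\subsection{Almost transitive norms on the universal space}

We can now state our main result. It contains Theorems~\ref{thm_intro_1} and~\ref{thm_intro_2}, since every closed subspace of $L^p$ is uniformly convex.

\begin{theorem}\label{thm_main}
	For every $1<p<\infty$, $p\neq2$, there is an almost transitive closed subspace $W_p$ of $L^p$ with the following properties:
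	\begin{itemize}
		\item[(a)] The space $W_p$ is isomorphic to $U_p$. Hence it has an unconditional basis and contains a complemented copy of every subspace of $L^p$ with an unconditional basis. In particular, it is not isomorphic to a Hilbert space.
		\item[(b)] If $p<2$, then $W_p$ has a $K_p$-symmetric basis, where $K_p\to1$ as $p\uparrow2$.
	\end{itemize}
\end{theorem}

We record two consequences before giving the proof. The first one shows that the examples are numerous. It also shows that $l^q$, which has no almost transitive renorming for $q\neq2$, is complemented in one of them.

\begin{corollary}\label{cor_duals}
	The spaces $W_p$ for $1<p<2$ are pairwise non-isomorphic. Their duals $W_p'$ are quotients of $L^{p'}$, are almost transitive and have a $K_p$-symmetric basis. For every $1<q<\infty$, the space $L^q$ is isomorphic to a complemented subspace of a uniformly convex, almost transitive space with a symmetric basis.
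	\begin{proof}
		If $p<r<2$, then $W_p$ contains $l^p$, while $W_r$ has type $r$ and so does not contain $l^p$.

		The space $W_p$ is uniformly convex and uniformly smooth. Hence the map $J$ which sends a unit vector to its norming functional is a continuous bijection between the unit spheres of $W_p$ and $W_p'$. Every isometry $T$ of $W_p$ satisfies $J(Tx)=(T^{-1})'Jx$, so $W_p'$ is almost transitive. By reflexivity, the biorthogonal functionals of a $K_p$-symmetric basis of $W_p$ form a $K_p$-symmetric basis of $W_p'$.

		If $1<q\le2$, choose $1<p<q$. Then $L^q$ has an unconditional basis and embeds into $L^p$, so it is isomorphic to a complemented subspace of $W_p$. For $q>2$ we pass to the duals.
	\end{proof}
\end{corollary}

The second consequence determines the exponents for which such an example can be found inside $L^p$.

\begin{corollary}\label{cor_which_p}
	Let $1<p<\infty$. The following assertions are equivalent:
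	\begin{itemize}
		\item[(i)] Some closed subspace of $L^p$ has a symmetric basis, admits an equivalent almost transitive norm and is not isomorphic to $l^2$.
		\item[(ii)] We have $p<2$.
	\end{itemize}
	\begin{proof}
		Theorem~\ref{thm_main} shows that (ii) implies (i), and (i) is obviously false for $p=2$. Let $p>2$. By a theorem of Kadec and Pe{\l}czy\'nski \cite{KP}, every normalised unconditional basic sequence in $L^p$ has a subsequence which is equivalent to the unit vector basis of $l^p$ or $l^2$. A symmetric basis is equivalent to each of its subsequences. So a subspace as in (i) would be isomorphic to $l^p$, and this space has no equivalent almost transitive norm \cite{DR}.
	\end{proof}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
	(a) Write $\beta:=\beta_p$; we have $\beta>1$ since $p\neq2$. Let $Z:=l^p(U_p)$. This space is isometric to $l^p(Z)$, and by Example~\ref{ex_square}(c) it is isometric to a square function space. Proposition~\ref{prop_universal} therefore gives
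	\begin{equation}\label{eq_Z}
		Z\prec_\beta U_p\prec_1Z .
	\end{equation}
	By Lemma~\ref{lem_decomposition}, $U_p$ is isomorphic to $Z$.

	Choose an admissible vector $y\in U_p=\Lambda(w)$. Then $w^y$ is a normalised system, and $\Lambda(w^y)$ is isometric to $U_p$. Let $\calS$ be a saturated set which contains $w^y$. Let $(u_{[n]})_{n\in\bbN}$ be a sequence in $\calS$ with $u_{[1]}=w^y$ in which each member of $\calS$ occurs infinitely often, and let $W_p$ be its infinite product. By Theorem~\ref{thm_almost_transitive}, $W_p$ is almost transitive. By Theorem~\ref{thm_martingale} we may regard it as a subspace of $L^p$. The same theorem, Proposition~\ref{prop_universal} and \eqref{eq_Z} yield
	\[
		Z\prec_\beta U_p\prec_1W_p\prec_{\beta^2}\Lambda(v)\prec_\beta U_p\prec_1Z
	\]
	for a suitable system $v$. Thus Lemma~\ref{lem_decomposition} shows that
	\[
		W_p\sim_{\kappa(p,\beta^3)}Z .
	\]
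	In particular, $W_p$ is isomorphic to $U_p$. The remaining assertions in (a) follow from Proposition~\ref{prop_universal} and Example~\ref{ex_square}(b), and from the fact that $l^p$ is not isomorphic to a Hilbert space.

	(b) Now let $p<2$. Theorem~\ref{thm_symmetrisation} provides a square function space $D$ with a $1$-symmetric basis such that $U_p\prec_\beta D$. Hence
	\[
		Z\prec_\beta U_p\prec_\beta D\prec_\beta U_p\prec_1Z ,
	\]
	and Lemma~\ref{lem_decomposition} gives $D\sim_{\kappa(p,\beta^3)}Z$. Consequently,
	\[
		W_p\sim_{K_p}D,\qquad\text{where }K_p:=\kappa(p,\beta_p^3)^2 .
	\]
	The image of the basis of $D$ under the corresponding isomorphism is a $K_p$-symmetric basis of $W_p$. Since $\beta_p\to1$ as $p\uparrow2$, Lemma~\ref{lem_decomposition}(ii) shows that $K_p\to1$.
\end{proof}

We conclude by explaining why Theorem~\ref{thm_intro_2} cannot hold for $\varepsilon=0$. The following fact is known; see Skorik and Zaidenberg \cite{SZ} for real scalars and Kalton and Wood \cite{KW} for complex scalars. We include the short argument.

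\begin{proposition}\label{prop_reflection}
	An almost transitive Banach space $X$ with a $1$-unconditional basis is a Hilbert space.
	\begin{proof}
		Changing the sign of one coordinate is an isometry of the form $\id-2\varphi(\cdot)x$, where $\|x\|=\|\varphi\|=\varphi(x)=1$. By conjugation, such an isometry exists for every $x$ in a dense subset of the unit sphere. Passing to weak${}^*$ cluster points of the functionals, we obtain one for every unit vector $x$; call it $R_x$.

		Let $E\subset X$ be a finite dimensional subspace. Its isometry group is compact and thus preserves an inner product on $E$. For each unit vector $x\in E$, the map $R_x$ leaves $E$ invariant and acts on it as the orthogonal reflection along $x$. Given two vectors of $E$ with the same Euclidean length, a suitable reflection followed by multiplication with a unimodular scalar maps the first to the second. So the norm of $E$ is a multiple of the Euclidean one, and hence $X$ satisfies the parallelogram law.
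	\end{proof}
\end{proposition}

\end{document}
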